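# An exact two-body Fokker-Planck ansatz for the critical Ising chain and the universality of its Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiménez and Sierra proposed a Fokker-Planck Hamiltonian with a two-body exponential ground state as a representative of the Ising universality class. We show that their Hamiltonian is gapped at its proposed critical point, and we give a construction which does reach the Ising class. After the ring is folded about a diameter, the ground state of the critical Ising chain in a transverse field is exactly a two-body exponential state, for every size. We then take the Fokker-Planck Hamiltonians of this state with arbitrary positive local weights. Each of them converges, in norm-resolvent sense and up to a change of the speed of sound, to the Ising Hamiltonian. This gives the complete $c=1/2$ spectrum, including the spin sector of dimension $1/8$. No small parameter and no integrability of the weighted Hamiltonians are assumed.

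## 1. Introduction

One way to obtain a solvable many-body problem is to choose the ground state first and build the Hamiltonian afterwards. Jiménez and Sierra [1] developed a lattice Fokker-Planck (FP) version of this idea. They asked for a simple exponential ansatz whose FP-Hamiltonian lies in the universality class of a given model. Their example was the Ising chain in a transverse field (ITF), which at the critical point reads

$$H=-\sum_{j\in{\bf Z}_N}\left(\sigma^x_j+\sigma^z_j\sigma^z_{j+1}\right),\qquad N\ge3. \tag{1.1}$$

They took an action quadratic in the $\sigma^z$'s. Their evidence for Ising criticality came from the ground state energy, the decay of the couplings and a truncation of the excitation problem. The fractional exponents were left open.

Hamiltonians of this kind are now usually called Rokhsar-Kivelson or stochastic matrix form Hamiltonians [2,3]. If their range is finite, power-law correlations force a dynamical exponent $z\ge2$ [4] (see also [5]), so long-range terms are unavoidable. Two-body states with long-range couplings do give conformal spectra in integrable chains with $c=1$, such as the XX and Haldane-Shastry chains [6,7]. The ground state of (1.1) is known as a BCS state and as a conformal block [8].

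For a fixed state, the weights of the terms in an FP-Hamiltonian are free, and they change the excitation spectrum [9]. Comparison arguments such as those of [10] give inequalities between gaps, but do not identify a limiting spectrum. The theorems of [11,12] on Ising universality concern weak perturbations of the classical planar model.

Our construction follows the scheme

$$H\ \xrightarrow{\ \text{folding}\ }\ \psi\ (\text{two-body ansatz})\ \xrightarrow{\ \text{FP method}\ }\ H_\omega\ \xrightarrow{\ N\to\infty\ }\ v\,(H-E_0). \tag{1.2}$$

The first arrow is an identity at every $N$ (Theorem 1). The second produces one Hamiltonian for each positive local weight $\omega$. The third is our main result (Theorem 2). To our knowledge both theorems are new. The ansatz is quadratic in a commuting family of Pauli strings rather than in the $\sigma^z$'s, a freedom which the general construction of [1] allows.

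Several ingredients are borrowed:

- Folding an Ising model into a boson with boundaries is due to Oshikawa and Affleck [13]. The XX chain with boundary fields was diagonalized in [14].
- Our residue identity is the mechanism behind Kerov's transition measures [15]. Pair factors of the form $(x-y)/(x+y)$ occur in the dynamics of strict partitions [16].
- The Markov chain of the unweighted XX ring and its hydrodynamic description are studied in [17,18].
- The use of local correctors comes from Varadhan's non-gradient method [19]. We construct them by a fermionic argument.

The paper is organized as follows. Section 2 recalls the FP construction. Section 3 treats the ansatz of [1]. Section 4 gives the exact two-body ground state, and section 5 the excited states. Section 6 discusses the scope of the results. Four appendices contain the computations.

## 2. Fokker-Planck lattice Hamiltonians: general construction

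We need the construction of [1] in the case of involutions.

**a) Algebra of operators.** There are two commuting families $\{X_j\}$ and $\{Z_a\}$ of hermitian unitaries. Each $X_j$ commutes or anticommutes with each $Z_a$.

**b) Vacuum.** The vector $|0\rangle$ satisfies $X_j|0\rangle=|0\rangle$ for all $j$.

**c) Exponential ansatz.** Given a real action $S[Z]$, put

$$\psi\propto e^{-S/2}|0\rangle,\qquad \Delta_j=\tfrac12(S-X_jSX_j),\qquad R_j=e^{-\Delta_j}X_j-1 .$$

Then $R_j\psi=0$.

**d) FP-Hamiltonian.** Let $W_j\ge0$ be a function of the $Z$'s which commutes with $X_j$. The choice $\Omega_j=W_je^{\Delta_j}$ in [1] gives

$$H^{FP}=\frac12\sum_jR_j^\dagger\Omega_jR_j=\sum_jW_j\left(e^{\Delta_j}-X_j\right)\ \ge 0,\qquad H^{FP}\psi=0. \tag{2.1}$$

We write $\psi(s)>0$ for the normalized amplitudes in the $Z$-basis, and $\langle\cdot\rangle$ for expectations in $\psi$.

## 3. The pair ansatz in the original spins

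The model of [1] has $X_j=\sigma_j^x$, $Z_j=\sigma^z_j$, $W_j=1$ and

$$\psi(\sigma)^2\propto\exp\sum_{j<k}\alpha_{k-j}\sigma_j\sigma_k .$$

From now on $\delta=\pi/2N$. At the proposed critical point,

$$t_n=\tanh\alpha_n=\frac{\sin^2\delta}{\sin(2n+1)\delta\,\sin(2n-1)\delta},\qquad 1\le n\le N-1. \tag{3.1}$$

**Proposition.** *For the couplings (3.1), $\sum_k\langle\sigma^z_0\sigma^z_k\rangle\le9$, and the gap of $H^{FP}$ is bounded below uniformly in $N$.*

*Proof.* We have

$$t_n=\tfrac12\tan\delta\,[\cot(2n-1)\delta-\cot(2n+1)\delta],$$

so $\sum_n t_n=1$. Also $0<t_n\le t_1=t_{N-1}\in[\frac13,\frac12]$.

Fisher's inequality [20] bounds a ferromagnetic two-point function by the sum over self-avoiding walks with step weights $t_n$. Two consecutive steps which do not backtrack have total weight $1-\sum t_n^2\le7/9$. Hence the susceptibility is at most $\sum_{n\ge0}(7/9)^{\lfloor n/2\rfloor}=9$.

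Next, $\sum\alpha_n\le\sum t_n/(1-t_n^2)\le4/3$. We use the following consequence of the logarithmic Sobolev inequality of [21]. If the row sums of the couplings and the susceptibility of an Ising ferromagnet are bounded, then

$${\rm Var}(f)\le C\sum_j\langle|f(\sigma^j)-f(\sigma)|^2\rangle .$$

Here $\sigma^j$ has spin $j$ reversed, and $C$ depends only on the two bounds. The energy of $f\psi$ is $\frac12\sum_j\langle e^{\Delta_j}|f(\sigma^j)-f(\sigma)|^2\rangle$, and $e^{\Delta_j}\ge e^{-4/3}$. The gap follows. ∎

The condition $\sum t_n=1$ is thus only the mean-field critical point. The gapless branch in [1] belongs to the truncation linear in the $t_n$, and the full Hamiltonian does not have it.

## 4. An exact two-body ansatz for the Ising model

We number the $2N$ terms of (1.1) around the ring: $I_{2j}=\sigma^x_j$ and $I_{2j+1}=\sigma^z_j\sigma^z_{j+1}$, with indices modulo $2N$. Folding the ring leads to

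$$T_j=I_j+I_{-j-1}\quad(0\le j\le N-1),\qquad Z_a=i\,I_{-a}I_{-a+1}\cdots I_{a-1}\quad(1\le a\le N-1). \tag{4.1}$$

Thus $H=-\sum_jT_j$. The $Z_a$ are commuting Pauli strings on nested arcs; for instance $Z_1=-\sigma^z_{-1}\sigma^y_0$.

The parity $P=\prod\sigma^x_j$ commutes with all these operators. The ground state of $H$ is unique, has $P=1$, and has energy $E_0=-2/\sin\delta$ [22]. We write $K=H-E_0$.

**Lemma 1.** *In each parity sector there are Pauli matrices $\tau_1,\dots,\tau_{N-1}$ with $\tau_a^z=Z_a$ such that*

$$T_0=\sqrt2\,\tau^x_1,\qquad T_j=\tau^x_j\tau^x_{j+1}(1-Z_jZ_{j+1})\quad(1\le j\le N-2),$$
$$T_{N-1}=\sqrt2\,(\cos\theta\,\tau^x_{N-1}+\sin\theta\,\tau^y_{N-1}). \tag{4.2}$$

*One sector has $\theta\in\{0,\pi\}$ and the other has $\theta=\pm\pi/2$.*

The proof is in appendix A. We write $T_j=|T_j|X_j$, where

$$X_0=\tau_1^x,\qquad X_j=\tau^x_j\tau^x_{j+1},\qquad X_{N-1}=T_{N-1}/\sqrt2 .$$

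Let $|s\rangle$ be the basis with $Z_a=s_a$, and let $|0\rangle=\sum_s|s\rangle$ in the even sector. Our ansatz is

$$\psi\propto\exp\Big(\frac14\sum_{a<b}\log J_{ab}\;Z_aZ_b\Big)|0\rangle,\qquad J_{ab}=\frac{\sin|a-b|\delta}{\sin(a+b)\delta}. \tag{4.3}$$

It is convenient to use heights $h_0,\dots,h_{N-1}$, with $h_a-h_{a-1}=s_a/2$ and $h_{N-1}\in{\bf Z}$. Then $T_j=U_j+U_j^\dagger$. The operator $U_j$ raises $h_j$ by one if it is a local minimum, and vanishes otherwise. The FP rate of the move at $j$ is

$$r_j=|T_j|e^{\Delta_j}.$$

**Lemma 2.** *For every $s$, the sum of $r_j$ over the local maxima equals $1/\sin\delta$. So does the sum over the local minima.*

This solves the discrete Riccati equation of [1] exactly. The proof, in appendix A, identifies the rates with the residues of a rational function.

For positive functions $\omega_j$ of the $Z$'s which commute with $X_j$, define on the whole space of $N$ spins

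$$H_\omega=\sum_{j=0}^{N-1}\omega_j\,(r_j-T_j). \tag{4.4}$$

**Theorem 1.** *For every $N\ge3$, the state (4.3) is the ground state of the critical ITF chain, and $H_{\omega=1}=K$. For every $\omega$, the operator $H_\omega$ is a sum of nonnegative terms with unique ground state (4.3). In the even sector it is the FP-Hamiltonian (2.1) with $W_j=\omega_j|T_j|$.*

*Proof.* Lemma 2 gives $\sum_j r_j=-E_0$, and so $H_1=K$.

Represent a vector $\Psi$ in the sector with angle $\theta$ by the function

$$f(h)=e^{i\theta h_{N-1}}\Psi(s)/\psi(s).$$

It satisfies $f(h+1)=e^{i\theta}f(h)$, where $h+1$ shifts all the heights. Its norm is $\|f\|^2=\sum_s\psi(s)^2|f|^2$.

A move $e=(h^-,h^+)$ raises one height $h_j$. Moves are counted modulo overall shifts. For functions $\eta$ on moves put

$$c(e)=|T_j|\,\psi(s^-)\psi(s^+),\qquad \|\eta\|^2=\sum_ec(e)|\eta(e)|^2 .$$

With $df(e)=f(h^+)-f(h^-)$, eq. (4.2) gives

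$$\langle\Psi|H_\omega|\Psi\rangle=\sum_e\omega(e)c(e)|df(e)|^2,\qquad\text{that is,}\quad H_\omega=d^*\omega\, d. \tag{4.5}$$

Any two height configurations are connected by moves. A zero mode therefore has constant $f$, which requires $\theta=0$. Since $K$ has a zero mode in the even sector, that sector has $\theta=0$, and the zero mode is (4.3). The odd sector has $\theta=\pm\pi/2$ and no zero mode. ∎

All equal-time correlations and all entanglement entropies in the ground state of $H_\omega$ are therefore those of the critical ITF chain.

## 5. Excited states and universality

A *local function* $\xi$ is a fixed real function of finitely many spins, evaluated at a move $j$ as

$$\xi_j=\xi(s_{j-R},\dots,s_{j-1},s_{j+2},\dots,s_{j+1+R}).$$

We set $\xi_j=0$ when this window does not fit in the chain. The mean of $\xi$ is

$$\bar\xi=\lim_{N\to\infty}\langle\xi_jU_j\rangle/\langle U_j\rangle ,$$

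with $j/N$ in a compact subset of $(0,1)$. Its existence is shown in appendix B.

We call $\omega$ *admissible* if $0<\omega_-\le\omega_j\le\omega_+$ for fixed constants $\omega_\pm$, and $\omega_j$ is given by a fixed local function wherever the window fits. An example is $\omega_j=1+gZ_{j-1}Z_{j+2}$ with any $|g|<1$. In general $H_\omega$ is not quadratic in fermions, and its potential $\sum\omega_jr_j$ has unbounded range.

**Theorem 2.** *For every admissible $\omega$ there is a constant $v$, with $1/\overline{\omega^{-1}}\le v\le\bar\omega$, such that on the orthogonal complement of $\psi$*

$$\lim_{N\to\infty}\left\|(NH_\omega)^{-1}-(vNK)^{-1}\right\|=0. \tag{5.1}$$

*In particular, the $n$-th eigenvalue of $H_\omega$ in either parity sector is $4\pi v\,x_n/N+o(1/N)$, where the $x_n$ are the scaling dimensions of the Ising conformal field theory:*

$$\sum_{P=1}q^{x_n}=\frac12\Big[\prod_{l\ge1}(1+q^{l-\frac12})^2+\prod_{l\ge1}(1-q^{l-\frac12})^2\Big],\qquad \sum_{P=-1}q^{x_n}=q^{1/8}\prod_{l\ge1}(1+q^l)^2. \tag{5.2}$$

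*Moreover $\|e^{-tNH_\omega}-e^{-tvNK}\|\to0$ for every $t>0$.*

Thus $z=1$ and the speed of sound is $2v$. The spin and energy dimensions are $1/8$ and $1$, which correspond to $\eta=1/4$ and $\nu=1$. For $K$ itself, (5.2) is the known free-fermion spectrum [22], and in particular $\|K^{-1}\|\le CN$.

The proof rests on three lemmas. Put $y_j=(j+\frac12)/N$ and $w_j=w(y_j)$.

**Lemma 3** (appendix B). *For local $\xi$ and continuous $w$ on $[0,1]$,*

$$\Big\|\frac1N\sum_jw_j\xi_jU_j\psi-\frac2\pi\,\bar\xi\Big(\int_0^1 w\Big)\psi\Big\|\to0 .$$

*The same holds with $U_j^\dagger$ in place of $U_j$.*

The slow variables are the cosine modes of the height,

$$u_l=\frac1N\sum_jh_j\cos l\pi y_j,\qquad l\ge0.$$

Call $f$ *regular* if it is a finite linear combination, independent of $N$, of functions

$$e^{i\kappa u_0}F(u_1,\dots,u_k),\qquad \kappa\in\theta+2\pi{\bf Z},\quad F\in C_c^\infty({\bf R}^k).$$

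Such a function satisfies, uniformly in the move,

$$df(e)=\frac1N\sum_l(\partial_lf)(h^-)\cos l\pi y_j+O(N^{-2}). \tag{5.3}$$

The moves at a given $j$ have total weight $\langle U_j\rangle=1/(N\sin\delta)\le1$. Hence $\|df\|=O(N^{-1/2})$, and a bounded number of positions $j$ contributes only $O(1/N)$ to this norm.

**Lemma 4** (appendix C). *Given $\Lambda,\epsilon>0$, there are finitely many regular functions with the following property for large $N$. Every unit vector $g$ in the spectral subspace $NK\le\Lambda$ satisfies $\sqrt N\|d(g-f)\|\le\epsilon$ for some combination $f$ of them, with coefficients bounded uniformly in $N$.*

Let $\Pi=dK^{-1}d^*$ be the orthogonal projection onto gradients. The next lemma says that, on slow functions, $\Pi$ preserves locality.

**Lemma 5** (appendix D). *For every local $\xi$ and every $\epsilon>0$ there is a local $\zeta$ such that, for all regular $f$,*

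$$\limsup_{N\to\infty}\sqrt N\,\|\Pi(\xi\,df)-\zeta\,df\|\le C_f\,\epsilon .$$

*The constant $C_f$ depends only on $f$.*

*Proof of Theorem 2.* The operator $D=dK^{-1/2}$ is an isometry with $DD^*=\Pi$. Put $V=1-\omega/\omega_+$, so that $0\le V\le1-\omega_-/\omega_+<1$. By (4.5),

$$H_\omega^{-1}=K^{-1/2}MK^{-1/2},\qquad M=(D^*\omega D)^{-1}=\frac1{\omega_+}\sum_{n\ge0}D^*(\Pi V)^nD. \tag{5.4}$$

The series converges uniformly in $N$.

Fix $n$ and $\epsilon$. Start from $\zeta^{(0)}=1$, and let $\zeta^{(m+1)}$ be the function which Lemma 5 associates with $V\zeta^{(m)}$. Since $\Pi V$ is a contraction,

$$\limsup\sqrt N\,\|(\Pi V)^ndf-\zeta^{(n)}df\|\le nC_f\epsilon .$$

By (5.3) and Lemma 3, for regular $f,f'$ and local $\zeta$,

$$N\langle df',\zeta\,df\rangle-\bar\zeta\,N\langle df',df\rangle\to0. \tag{5.5}$$

Take $f'=f$ with $\lim N\|df\|^2>0$; such functions exist by appendix C. The last two formulas show that $\overline{\zeta^{(n)}}$ has a limit $\beta_n$ as $\epsilon\to0$. For all regular $f,f'$ they then give

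$$N\langle df',(\Pi V)^ndf\rangle-\beta_nN\langle df',df\rangle\to0 .$$

The number $\beta_n$ does not depend on $f$, on $f'$ or on the parity. Defining $1/v=\omega_+^{-1}\sum_n\beta_n$, we obtain

$$N\big\langle K^{1/2}f',(M-v^{-1})K^{1/2}f\big\rangle\to0. \tag{5.6}$$

For a unit vector $x$,

$$\langle x,D^*\omega Dx\rangle^{-1}\le\langle x,Mx\rangle\le\langle x,D^*\omega^{-1}Dx\rangle .$$

Taking $x=K^{1/2}f/\|df\|$ and using (5.5) gives the bounds on $v$.

Let $P_\Lambda$ project on $0<NK\le\Lambda$. The operator $M$ is uniformly bounded, so Lemma 4 and (5.6) give $\|P_\Lambda(M-v^{-1})P_\Lambda\|\to0$. We also have

$$\|(NK)^{-1/2}\|\le C,\qquad \|(NK)^{-1/2}(1-P_\Lambda)\|\le\Lambda^{-1/2}.$$

By (5.4), the upper limit of the norm in (5.1) is at most $C\Lambda^{-1/2}$. Letting $\Lambda\to\infty$ proves (5.1).

The eigenvalue statement follows from Weyl's inequality. The semigroup statement follows because $e^{-t/x}$ extends continuously to $x=0$. ∎

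## 6. Conclusions and final remarks

A two-body action is enough to put an FP-Hamiltonian in the Ising class. The ground state is exact at every size, and the weights affect the low-lying levels only through the speed of sound. We end with the limits of these results.

**Models.** The $Z_a$ are strings in the original spins. Their products $Z_aZ_{a+1}=-I_aI_{-a-1}$ are local on the folded chain, so a general $H_\omega$ couples mirror points of the ring. As in any folding, the bulk of the folded chain contains two Ising copies, which are joined at its ends. Theorems 1 and 2 identify the state and the spectrum with those of a single ring. Section 3 excludes the couplings of [1], but not every pair action in the $\sigma^z$'s.

**Universality.** We have treated the critical point in one dimension. We obtain no rate in (5.1) and no massive two-body family. The exponent $\nu=1$ is read from the energy dimension. Weights which are unbounded, such as those arising from the supersymmetric choice $\Omega_j=1$ of [1], are not covered.

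**Integrability.** Only the reference Hamiltonian $K$ is solved by free fermions. Whether a particular $H_\omega$ is integrable plays no role in the proof.

## Appendix A. Folding and the Riccati equation

*Proof of Lemma 1.* Put

$$\gamma_{2j}=\Big(\prod_{k<j}\sigma_k^x\Big)\sigma^z_j,\qquad \gamma_{2j+1}=\Big(\prod_{k<j}\sigma^x_k\Big)\sigma_j^y,\qquad 0\le j<N .$$

Fix the number $P=\pm1$ and extend by $\gamma_{a+2N}=-P\gamma_a$. In that sector $I_a=i\gamma_a\gamma_{a+1}$ for all $a$.

Define $\gamma'_a=(-1)^a\gamma_{-a}$. Then $\gamma'_0=\gamma_0$ and $\gamma_N'=-(-1)^NP\gamma_N$, and

$$T_j=i\gamma_j\gamma_{j+1}+i\gamma_j'\gamma'_{j+1},\qquad Z_a=i\gamma'_a\gamma_a .$$

For $1\le a\le N-1$ set $A_a=(\gamma_a+\gamma'_a)/\sqrt2$ and $B_a=(\gamma_a-\gamma_a')/\sqrt2$. We get

$$Z_a=iA_aB_a,\qquad T_0=\sqrt2\,i\gamma_0A_1,\qquad T_j=iA_jA_{j+1}+iB_jB_{j+1}\quad(1\le j\le N-2).$$

The operator $T_{N-1}/\sqrt2$ equals $iA_{N-1}\gamma_N$ in one sector and $iB_{N-1}\gamma_N$ in the other.

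Let $\tau_1^x=i\gamma_0A_1$. Let $\tau^x_{a+1}$ be $\tau_a^x\,iB_aB_{a+1}$ for odd $a$, and $\tau^x_a\,iA_aA_{a+1}$ for even $a$. These operators commute, and $\tau^x_a$ anticommutes with $Z_b$ only for $b=a$. The identity

$$(iA_jA_{j+1})(iB_jB_{j+1})=-Z_jZ_{j+1}$$

gives the first line of (4.2).

The operator $T_{N-1}$ commutes with $\tau_a^x$ and $Z_a$ for $a\le N-2$, and anticommutes with $Z_{N-1}$. This gives its form in (4.2). Since $\tau^x_{N-1}$ contains exactly one of $A_{N-1},B_{N-1}$, it commutes with $T_{N-1}$ in one sector and anticommutes with it in the other. ∎

*Proof of Lemma 2.* Let $\varepsilon=1$ for maxima and $\varepsilon=-1$ for minima. A move of type $\varepsilon$ at $j$ reverses $s_j=\varepsilon$ and $s_{j+1}=-\varepsilon$, or the one of them which exists when $j$ is an end point. Since $J_{0b}=J_{Nb}=1$, in all cases

$$\Delta_j=\frac\varepsilon2\sum_{b\ne j,j+1}s_b\log\frac{J_{j+1,b}}{J_{jb}}=\frac\varepsilon2\sum_{b\ne j,j+1}s_b\log\frac{m_{b-1}}{m_b}.$$

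Here

$$m_b=\sin|j-b|\delta\,\sin(j+b+1)\delta=\tfrac12|C_j-C_b|,\qquad C_b=\cos\pi y_b .$$

Put $k_b=(s_{b+1}-s_b)/2$ for $0\le b\le N-1$, with $s_0=s_N=0$. Summation by parts gives

$$e^{\Delta_j}=\prod_{b\ne j}m_b^{\varepsilon k_b}\prod_{|b-j|=1}m_b^{-1/2},\qquad 0\le b\le N-1 .$$

For $1\le j\le N-2$ we have $m_{j-1}m_{j+1}=4\sin^2\!\delta\;m_0m_{N-1}$. For $j=0$ we have $m_1=2\sin^2\!\delta\;m_{N-1}$, and $j=N-1$ is symmetric.

Define $n_b=\varepsilon k_b$ in the interior, and $n_b=\varepsilon k_b-\frac12$ at the two ends. Multiplying by $|T_j|=2$ or $\sqrt2$, we find in all cases

$$r_j=\frac1{\sin\delta}\prod_{b\ne j}m_b^{\,n_b}. \tag{A.1}$$

Now $n_b=-1$ at the extrema of type $\varepsilon$, including those at the ends. Also $n_b=1$ at the interior extrema of the opposite type, and $n_b=0$ elsewhere. Moreover $\sum_b n_b=-1$.

The rational function $\prod_b(C-C_b)^{n_b}$ thus has simple poles with exactly one zero between consecutive poles, and it behaves as $1/C$ at infinity. Its residues are positive and add up to $1$. Since $\sum_{b\neq j}n_b=0$, the product in (A.1) is the residue at $C_j$. ∎

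## Appendix B. Free-fermion estimates

We work in the even sector, where

$$\gamma_a=N^{-1/2}\sum_p\left(e^{ipa}b_p+e^{-ipa}b^\dagger_p\right),\qquad K=\sum_p\epsilon_pb_p^\dagger b_p,\qquad\epsilon_p=4\sin p .$$

Here $p=\pi(n+\frac12)/N$ with $0\le n<N$, and $b_p\psi=0$. For $a\ne b$, the expectation $\langle i\gamma_a\gamma_b\rangle$ equals $1/(N\sin(b-a)\delta)$ if $b-a$ is odd, and vanishes otherwise.

Put $c_a=i^a(A_a+iB_a)/2$. Away from the ends,

$$Z_a=2c_a^\dagger c_a-1,\qquad U_j=2c_j^\dagger c_{j+1},\qquad [H,c_a]=2(c_{a-1}+c_{a+1}). \tag{B.1}$$

For bounded $|a-b|$, and $a/N$ in a compact subset of $(0,1)$,

$$\langle c_a^\dagger c_b\rangle=\frac{\sin\frac\pi2(a-b)}{\pi(a-b)}+O(1/N),\qquad\langle c_ac_b\rangle=O(1/N). \tag{B.2}$$

The first kernel is $1/2$ at $a=b$. By Wick's theorem the mean $\bar\xi$ exists, and $\langle U_j\rangle\to2/\pi$.

**Wick sums.** Consider $Y=\sum_jw_j:\!\phi_1(j)\cdots\phi_n(j)\!:\psi$, with $n\ge2$ even and arbitrary coefficients $w_j$. Each factor is $c_{j+r}$, $c^\dagger_{j+r}$, or the commutator of one of these with $H$, for a fixed offset $r$. Then

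$$\|Y\|^2\le C\sum|w_j|^2. \tag{B.3}$$

If $n\ge4$, or if $n=2$ and one factor is a commutator, then for $\lambda>0$

$$\langle Y,K^{-1}{\bf 1}_{K\le\lambda}Y\rangle\le C\lambda\sum|w_j|^2. \tag{B.4}$$

To prove these bounds, expand each factor in $\gamma_{\pm(j+r)}$ and absorb the $j$-dependent phases into $w_j$. Then $Y$ is a finite sum of vectors

$$N^{-n/2}\sum_{p_1,\dots,p_n}\hat w(\pm p_1\pm\dots\pm p_n)\,a(p)\,b^\dagger_{p_1}\cdots b^\dagger_{p_n}\psi .$$

The amplitude $a$ is bounded, and it carries a factor $\epsilon_{p_i}$ for each commutator. The squared norm of such a vector is at most $n!$ times the sum of the squared coefficients.

Parseval's identity bounds the sum of $|\hat w|^2$ over $p_1$ by $2N\sum|w_j|^2$. This gives (B.3).

For $n\ge4$, use

$$\Big(\sum_i\epsilon_{p_i}\Big)^{-1}\le(\epsilon_{p_2}\epsilon_{p_3})^{-1/2},\qquad \frac1N\sum_{\epsilon_p\le\lambda}\epsilon_p^{-1/2}\le C\sqrt\lambda .$$

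For $n=2$, use $\epsilon_{p_i}^2/(\epsilon_{p_1}+\epsilon_{p_2})\le\lambda$ on the range of the projection. This gives (B.4).

*Proof of Lemma 3.* The operator $\xi_jU_j$ is its expectation plus finitely many Wick monomials with bounded coefficients. By (B.3), the monomials contribute $O(N^{-1/2})$. The expectations converge by (B.2), uniformly away from the ends. The end regions contribute at most a constant times their relative length. The expectations are real, so the same argument applies to $U_j^\dagger$. ∎

**Exponential moments.** For $L=\sum k_aZ_a$ with real $k_a$,

$$\langle e^L\rangle\le\exp\sum k_a^2. \tag{B.5}$$

Indeed, $\langle L\rangle=0$ by the symmetry $s\to-s$ of (4.3). The second derivative of $\log\langle e^{tL}\rangle$ is the variance of $L$ in the normalized state $e^{tL/2}\psi$, which is again quasi-free.

In a quasi-free state, ${\rm Cov}(Z_a,Z_b)$ for $a\neq b$ is a sum of two products of entries of the Majorana covariance matrix. The rows of that matrix have norm at most one, so $\sum_{b\ne a}|{\rm Cov}(Z_a,Z_b)|\le1$. The variance is therefore at most $2\sum k_a^2$, which proves (B.5).

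## Appendix C. The slow variables

By (4.5), $K$ acts on functions of the heights as

$$Kf(h)=\sum_jr_j\,[f(h)-f(h^j)],$$

where $h^j$ is the result of the move at $j$. Lemma 2 gives $Ku_0=0$.

For $l\ge1$, summation by parts gives

$$u_l=-\frac1{4N\sin l\delta}\sum_a\sin(2la\delta)\,Z_a .$$

Insert $Z_a=(-1)^ai\gamma_{-a}\gamma_a$, and extend the sum to ${\bf Z}_{2N}$ at the cost of a factor $\frac12$. The sum over $a$ leaves only the vectors $b_p^\dagger b^\dagger_{p'}\psi$ with $|p-p'|=\pi-l\pi/N$. There are at most $2l$ of them, with bounded coefficients, and each has energy $4\pi l/N+O(N^{-3})$. Hence

$$\|u_l\|=O(1),\qquad\|(K-4\pi l/N)u_l\|=O(N^{-3}). \tag{C.1}$$

Let $f=\Phi(u_0,\dots,u_k)$ be regular. Expand $Kf$ to second order in the increments of the $u_l$. The remainder is $O(N^{-2})$ by Lemma 2. Use (C.1) for the first-order term. For the second-order term, use Lemma 3 together with $r_j\psi=T_j\psi$. The result is

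$$\Big\|\frac N{4\pi}Kf-({\cal L}\Phi)(u)\Big\|\to0,\qquad {\cal L}=-\frac{\partial_0^2}{2\pi^2}+\sum_{l\ge1}\Big(lu_l\partial_l-\frac{\partial_l^2}{4\pi^2}\Big). \tag{C.2}$$

The laws of $(u_0\bmod1,u_1,\dots,u_k)$ under $\psi^2$ are tight by (C.1). In the even sector $\langle Kf\rangle=0$. Thus every limit law $\mu$ satisfies $\int{\cal L}\Phi\,d\mu=0$ for all regular $\Phi$ periodic in $u_0$.

The operator $-{\cal L}$ generates a Brownian motion on the circle together with independent Ornstein-Uhlenbeck processes. So $\mu$ is their unique invariant law: $u_0$ is uniform, and the $u_l$ are independent centred Gaussians of variance $1/(4\pi^2l)$. Consequently, for regular functions, the scalar products and the matrix elements of $NK/4\pi$ converge to those in $L^2(\mu)$.

*Proof of Lemma 4.* The eigenfunctions of ${\cal L}$ in the sector $\theta$ are $e^{i\kappa u_0}$ times Hermite polynomials, with $\kappa\in\theta+2\pi{\bf Z}$. Their eigenvalues are $\kappa^2/2\pi^2+\sum_l l\,n_l$, and they are counted by

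$$\sum_{m\in{\bf Z}}q^{2(m+\theta/2\pi)^2}\Big/\prod_{l\ge1}(1-q^l).$$

By Jacobi's triple product identity, for $\theta=0$ and $\theta=\pm\pi/2$ these are the two series (5.2). So ${\cal L}$ has exactly the limiting levels of $NK/4\pi$, with the same multiplicities.

Fix a level $x$ of multiplicity $m_x$, and a small $\epsilon'>0$. Cut off an orthonormal basis of its eigenfunctions smoothly at large $u_1,\dots,u_k$. By (C.2) we obtain $m_x$ regular functions which, for large $N$, have Gram matrix within $\epsilon'$ of the identity and satisfy

$$\|(NK/4\pi-x)f\|\le\epsilon' .$$

Exactly $m_x$ eigenvalues of $NK/4\pi$ tend to $x$ in this sector, and the others stay a fixed distance away. The components of our functions outside that eigenspace are therefore $O(\epsilon')$ in the graph norm of $NK$. Their projections form an almost orthonormal basis of the eigenspace. Applying this to the finitely many levels $x\le\Lambda/4\pi$ proves the lemma. ∎

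## Appendix D. Local correctors

We prove Lemma 5 in three steps. Throughout, $w\in C_c^\infty(0,1)$ and $|w|\le1$. Steps 1 and 2 take place in the even sector.

**Step 1: a polynomial corrector.** From the definition of $d^*$,

$$(d^*(\xi w))\,\psi=\sum_jw_jO_j\psi,\qquad O_j=\xi_j(U_j-U_j^\dagger).$$

The operator $O_j$ is an antihermitian, number-conserving polynomial in $c,c^\dagger$ with real coefficients. Its expectation vanishes because $\psi$ is real.

Expand $O_j$ in Wick monomials. By (B.2), the coefficients are $j$-independent constants plus $O(1/N)$ on the support of $w$. The limiting kernel in (B.2) is real and conserves number. So the limiting quadratic part is a real antisymmetric combination of the $:\!c^\dagger_{j+a}c_{j+b}\!:$.

By (B.1), each $c_{j+a}$ equals $\pm c_j$ or $\pm c_{j+1}$ modulo commutators with $H$. The same signs apply to $c^\dagger_{j+a}$. After this substitution, the antisymmetric combination becomes $\xi_0(U_j-U_j^\dagger)$ for a real constant $\xi_0$, modulo bilinears containing a commutator.

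Set $Y=(d^*((\xi-\xi_0)w))\,\psi$. Apply (B.4) to the terms with constant coefficients. Apply (B.3) and $\|K^{-1}\|\le CN$ to the $O(1/N)$ corrections. For large $N$ this gives

$$\|Y\|^2\le CN,\qquad\langle Y,K^{-1}{\bf 1}_{K\le\lambda}Y\rangle\le C\lambda N+O(1),$$

with $C$ independent of $w$.

The vector $Y$ contains a bounded number of fermions, so it lies in the subspace $K\le E_*$ for a constant $E_*$. Define a polynomial $\wp$ and a function $\chi$ by

$$1-E\wp(E)=(1-E/E_*)^n,\qquad \chi\psi=\wp(K)Y .$$

Then

$$\|\Pi((\xi-\xi_0)w)-d\chi\|^2=\langle Y,K^{-1}(1-K/E_*)^{2n}Y\rangle\le CN\big[\lambda+\lambda^{-1}(1-\lambda/E_*)^{2n}\big]+O(1).$$

Choose $\lambda$ small and then $n$ large, independently of $w$. For large $N$,

$$\|\Pi((\xi-\xi_0)w)-d\chi\|\le\epsilon\sqrt N,\qquad\|\chi\|=O(\sqrt N). \tag{D.1}$$

**Step 2: the gradient of $\chi$ is almost local.** Powers of $K$ act on $Y$ as iterated commutators with $H$. Hence $\chi\psi=\sum_jw_jQ_j\psi$, where $Q_j$ is the translate of a fixed real matrix. It acts on a bounded window of $\tau$-spins around $j$ and conserves their sum.

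By (4.3), $\chi_j=Q_j\psi/\psi$ is a finite sum of terms

$$F_j\,e^{L_j},\qquad L_j=\sum_{b\ \text{outside the window}}k_{jb}s_b .$$

Here $F_j$ depends only on the spins in the window, and $k_{jb}=\frac14\sum_a(s'_a-s_a)\log J_{ab}$ for two window patterns $s,s'$. These patterns satisfy $\sum_a(s'_a-s_a)=0$, so $k_{jb}$ is a combination of first differences of $\log J_{ab}$ in $a$.

For $0\le a,b\le N$, the distance from $a+b$ to $2N{\bf Z}$ is at least $|a-b|$. It follows that

$$|k_{jb}|\le\frac C{|j-b|},\qquad|k_{j,b+1}-k_{jb}|\le\frac C{|j-b|^2}. \tag{D.2}$$

This includes the ends, with $k_{j0}=k_{jN}=0$.

Because the two patterns have the same sum, an additive constant in $\log J_{ab}$ cancels. Therefore $F_j$, and $k_{jb}$ at fixed $b-j$, converge to translation-invariant limits, uniformly on the support of $w$.

By (B.5) and (D.2), $e^{L_j}$ is bounded in every $L^p(\psi^2)$ with $p<\infty$. Truncating $L_j$ to $|b-j|\le R'$ changes $e^{L_j}$ by $O(R'^{-1/2})$ in $L^4$.

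Consider the moves at a fixed position $i$. Since $c(e)\le2\psi(s^-)\psi(s^+)$, the Cauchy-Schwarz inequality bounds the norm of a function of either endpoint by $\sqrt2$ times its $L^4$ norm. By (D.2), the terms of $d\chi=\sum_jw_j\,d\chi_j$ with $|j-i|>R$ have total norm $O(1/R)$ on these moves.

In the finitely many remaining terms, replace $w_j$ by $w_i$, truncate at $R'$, and replace the coefficients by their limits. This produces $w_i$ times a local function $\zeta_0$, with error $C_RR'^{-1/2}+o(1)$. Choose $R$ and then $R'$ large, independently of $w$. Summing over $i$ gives, for large $N$,

$$\|d\chi-\zeta_0w\|\le\epsilon\sqrt N. \tag{D.3}$$

**Step 3: multiplication by a slow function.** Put $\rho=\xi-\xi_0-\zeta_0$. By (D.1) and (D.3),

$$\|\Pi(\rho w)\|\le2\epsilon\sqrt N .$$

Pair $\rho w$ with the gradient $N\,du_1=\cos\pi y_j$, for one fixed $w$ with $\int w\cos\pi y\,dy\ne0$. Lemma 3 gives $|\bar\rho|\le C\epsilon$, with an absolute constant $C$.

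Let $G$ be regular, in either sector. On a move we evaluate $G$ at $h^-$, and any factor multiplying $dG$ at $h^+$. Since $dG=O(1/N)$ and the total rate is $O(N)$, every function $g$ satisfies

$$\|g\,dG\|\le C_GN^{-1/2}\|g\|. \tag{D.4}$$

The identity $G\,d\chi=d(G\chi)-\chi\,dG$, together with (D.1), (D.3) and (D.4), yields

$$\|(1-\Pi)(G\zeta_0w)\|\le C_G\epsilon\sqrt N+O(1). \tag{D.5}$$

Next let $g\perp\psi$ lie in the sector of $G$, so that $\|g\|\le C\sqrt N\|dg\|$. The product $G^*g$ lies in the even sector, and

$$\langle dg,G\rho w\rangle=\langle d(G^*g),\rho w\rangle-\langle g\,dG^*,\rho w\rangle .$$

By (D.4), the first term is at most $C_G\|dg\|\,\|\Pi(\rho w)\|$.

In the second term insert (5.3), with the derivatives evaluated at $h^+$. This term is at most

$$C_G\|g\|\Big(\sum_l\Big\|\frac1N\sum_jw_j\cos(l\pi y_j)\,\rho_jU_j\psi\Big\|+O(1/N)\Big)\le C_G\|g\|\,(|\bar\rho|+o(1)),$$

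by Lemma 3. Taking the supremum over $g$, we get $\|\Pi(G\rho w)\|\le C_G\epsilon\sqrt N$ for large $N$. Combined with (D.5), this gives

$$\limsup_{N\to\infty} N^{-1/2}\,\|\Pi(G(\xi-\xi_0)w)-G\zeta_0w\|\le C_G\epsilon. \tag{D.6}$$

The constant $C_G$ does not depend on $w$, $\xi$ or $\epsilon$. The functions $G$, $\xi$ and $\zeta_0$ are bounded, and $\Pi$ is a contraction. Approximation in $L^2(0,1)$ therefore extends (D.6) to $w(y)=\cos l\pi y$.

Apply (D.6) to each term of (5.3), with $G=\partial_lf$. Since $\Pi(\xi_0\,df)=\xi_0\,df$, Lemma 5 holds with $\zeta=\xi_0+\zeta_0$. ∎

## References

1. F. Jiménez and G. Sierra, *Fokker-Planck approach to quantum lattice Hamiltonians*, preprint CSIC-IMAFF-15-1995 (1995).
2. C. L. Henley, J. Phys. Condens. Matter **16** (2004) S891.
3. C. Castelnovo, C. Chamon, C. Mudry and P. Pujol, Ann. Phys. **318** (2005) 316.
4. R. Masaoka, T. Soejima and H. Watanabe, arXiv:2406.06415.
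5. M. Lemm and A. Lucia, arXiv:2409.09685.
6. F. D. M. Haldane, Phys. Rev. Lett. **60** (1988) 635; B. S. Shastry, ibid. 639.
7. J. I. Cirac and G. Sierra, Phys. Rev. B **81** (2010) 104431.
8. S. Montes, J. Rodríguez-Laguna and G. Sierra, arXiv:1709.01979.
9. L. De Simone, L. Capra and R. Franzosi, arXiv:2612.30571.
10. S. Bravyi, G. Carleo, D. Gosset and Y. Liu, arXiv:2207.07044.
11. A. Giuliani, R. L. Greenblatt and V. Mastropietro, J. Math. Phys. **53** (2012) 095214.
12. OpenAI, *Conformal universality of bulk Ising correlations under weak interactions*, preprint (2026), github.com/openai/math.
13. M. Oshikawa and I. Affleck, Nucl. Phys. B **495** (1997) 533.
14. U. Bilstein and B. Wehefritz, J. Phys. A **32** (1999) 191.
15. S. V. Kerov, Funct. Anal. Appl. **27** (1993) 104.
16. L. Petrov, Electron. J. Probab. **16** (2011) 2246.
17. H. Spohn, Phys. Rev. E **60** (1999) 6411.
18. A. Zahra, J. Dubail and G. M. Schütz, arXiv:2508.09879.
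19. S. R. S. Varadhan, *Nonlinear diffusion limit for a system with nearest neighbor interactions II*, Pitman Res. Notes Math. **283** (1993) 75.
20. M. E. Fisher, Phys. Rev. **162** (1967) 480.
21. R. Bauerschmidt and B. Dagallier, *Log-Sobolev inequality for near critical Ising models*, Commun. Pure Appl. Math. **77** (2024) 2568.
22. E. Lieb, T. Schultz and D. Mattis, Ann. Phys. **16** (1961) 407; P. Pfeuty, Ann. Phys. **57** (1970) 79.
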